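\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\interdict}{\textup{\textsc{Interdict}}}
\newcommand{\reweight}{\textup{\textsc{Reweight}}}

\title{Bounded Treewidth Interdiction without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Reichman and Umboh showed that if deleting a set $F$ of edges brings the treewidth of an $n$-vertex graph down to $w$, then one can find in polynomial time $O(\log n\log\log n)|F|$ edges whose deletion brings it down to $O(w\log w)$. This is the theorem behind their algorithm for noisy planar MAX-$k$-SAT. Their proof rounds an LP with exponentially many variables and constraints, which it handles by duality and two nested uses of the ellipsoid method. We give a short, self-contained proof with no linear programming. It uses shortest paths, one region growing lemma, and one reweighting lemma applied twice.
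\end{abstract}

\section{Introduction}
Many NP-hard problems can be solved by dynamic programming on graphs of small treewidth. The same method gives approximation schemes on planar graphs, since these have small treewidth once a small fraction of their edges is deleted \cite{Baker,KM}. The edges to delete are normally found by using planarity. To handle graphs that are only close to planar, one has to find them in some other way.

\medskip
\noindent{\bf Interdiction and noise.}
In the \emph{Bounded Treewidth Interdiction} problem, the input is a graph $G$ and an integer $w$, and the task is to delete as few edges as possible so that the treewidth becomes at most $w$. Bansal, Reichman and Umboh \cite{BRU} studied it in order to solve noisy instances of planar MAX-$k$-SAT. Here a formula is planar if its \emph{factor graph}, which joins each clause to the variables in it, is planar. A \emph{$\delta$-noisy} planar formula consists of a planar formula with $m$ clauses together with $\delta m$ arbitrary further clauses. The algorithm is not told which clauses are which.

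\medskip
\noindent{\bf Previous Work.}
The main technical theorem of \cite{BRU} is a bicriteria approximation that loses a factor $O(\log n\log\log n)$ in the number of edges and $O(\log w)$ in the width, in time polynomial in $n$ for all $w$. We know of no other proof of it, and later results have incomparable guarantees. Gupta et al.\ \cite{GLLMW} obtain a constant factor for edge deletion, with both $w$ and the maximum degree as parameters in the running time. For vertex deletion, there are algorithms for fixed $w$ \cite{ALMSZ,GLLMW,Wlo}, and a bicriteria $(O(\log^{1.5}n),O(\sqrt{\log w}))$-approximation \cite{Demaine}.

\medskip
\noindent{\bf Difficulties in the LP Approach.}
The relaxation in \cite{BRU} has one vector $x$ of edge lengths, and a separate vector of vertex lengths and a separate metric for each of the $2^n$ vertex sets. To use it, the authors project it onto $x$ through the dual of a separator LP. They run the ellipsoid method on the projection, and extract each cutting plane from a second, inner run of the ellipsoid method. Their rounding has a complication too. Removing a separator vertex also removes edges that later subproblems need, so copies of these edges (``zombie edges'') are put back as the algorithm proceeds.

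\subsection{Our Contributions}
We give an elementary proof of their theorem that needs none of these steps.

\begin{theorem}[{\cite[Theorem 1.3]{BRU}}]\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and an integer $w\ge1$, runs in time $n^{O(1)}$ and returns an edge set $F'$ and a tree decomposition of $G-F'$ of width $O(w\log w)$, such that
\[|F'|\le O(\log n\log\log n)\,|F|\]
for every edge set $F$ with $\tw(G-F)\le w$.
\end{theorem}

All hidden constants are absolute, and $\log w$ stands for $\log(w+1)$ when $w=1$. The application to noisy formulas follows.

\begin{theorem}[{\cite[Theorem 1.1]{BRU}}]\label{thm:sat}
Fix $k$ and $\epsilon>0$. Given a $\delta$-noisy planar $k$-SAT formula, one can find a $(1+O(\epsilon+\delta\log m\log\log m))$-approximate assignment in time $m^{O((\log\log m)^2/\epsilon)}$.
\end{theorem}

\begin{proof}
This reduction is from \cite{BRU}. It uses two standard facts. First, for any integer $t\ge1$, a planar graph has treewidth $O(t)$ after deleting at most a $1/t$ fraction of its edges \cite{Baker,Bod}. Second, MAX-$k$-SAT can be solved in time $2^{O(\ell)}m^{O(1)}$ given a width-$\ell$ tree decomposition of the factor graph \cite{KM}.

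One of the two constant assignments satisfies half of the clauses. So $\OPT\ge m/2$, and we may assume $\delta,\epsilon\le1$. The factor graph then has $O(m)$ vertices. Let $\alpha=O(\log m\log\log m)$ be the ratio of Theorem~\ref{thm:main} on it, and let $t=\lceil\alpha/\epsilon\rceil$. Deleting at most $km/t+k\delta m$ edges leaves treewidth $w=O(t)$, so Theorem~\ref{thm:main} returns a set $F'$ with $|F'|\le k(\epsilon+\alpha\delta)m$. Discard the clauses incident to $F'$ and solve the rest exactly, in time $2^{O(w\log w)}m^{O(1)}$. This satisfies at least $(1-\eta)\OPT$ clauses, where $\eta=2k(\epsilon+\alpha\delta)$. The best of this assignment and the two constant ones is a $(1+2\eta)$-approximation.
\end{proof}

\noindent{\em Remark.} The stated running time holds whenever $1/\epsilon\le(\log m)^{O(1)}$. For smaller $\epsilon$, this reduction gives $\log(1/\epsilon)$ in place of one factor $\log\log m$, both here and in \cite{BRU}.

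\paragraph{Overview of Techniques for Theorem~\ref{thm:main}.}
We keep the outline of \cite{BRU}. The edges have global lengths $x$. For each vertex set $T$ that must be split, we look for vertex lengths $y$ of total $w+1$ under which no small ball contains most of $T$. Region growing then cuts both edges and vertices. The cut edges are deleted, and the cut vertices go into a bag of the tree decomposition. If no suitable $y$ is found, we change $x$ and start again.

The main change is in how the lengths are found (Section~\ref{sec:lengths}). If a small ball contains most of $T$, consider the shortest paths from its center to the vertices of $T$ inside it. These paths are short, yet a constant fraction of them must meet either $F$ or a balanced separator of $T$ in $G-F$. So we lengthen the vertices on them multiplicatively and try again. If this keeps failing, then on average no vertex lies on many of the paths. The separator has only $w+1$ vertices, so it is $F$ that meets many paths. We then lengthen the edges by the same rule, and the same argument shows that this cannot keep failing either.

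The rounding also becomes simpler (Section~\ref{sec:round}). We treat edges as objects in their own right, so an edge can outlive its endpoints and no copies are needed. We also use the fact that a cut has integer size. This removes the additive seed volumes of the usual analysis, and lets a single integral bound both the cut edges and the cut vertices.

\paragraph{Other Related Work.}
The individual tools are classical. The recursion for tree decompositions is due to Robertson and Seymour \cite{RS13}, and we keep it shallow in the manner of Bodlaender et al.\ \cite{BGHK}. Region growing comes from \cite{LR,GVY}. The version whose cost telescopes over a recursion, and bounds in terms of the fractional optimum in place of $n$, come from Seymour \cite{Seymour} and Even et al.\ \cite{ENRS00}; see Anand \cite{Anand} for recent developments. Our reweighting lemma is the standard multiplicative weights bound \cite{PST,GK,AHK}. Even et al.\ \cite{ENRS99} used this method with shortest-path trees to compute spreading metrics, and Arora and Kale \cite{AK} used failed rounding attempts to drive the updates.

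\section{Notation and Preliminaries}
Throughout, $G=(V,E)$ is a simple graph with $n$ vertices. We assume $E\ne\emptyset$ and $w<n$, as the theorem is trivial otherwise. For a vector $p$ and a set $A$, we write $p(A)$ for the sum of $p$ over those members of $A$ on which it is defined. Likewise, $\ip pg$ is the inner product over the coordinates that $p$ and $g$ share.

\paragraph{Elements and lengths.}
An \emph{element} of a graph is a vertex or an edge. Each edge is \emph{adjacent} to its two endpoints, and there are no other adjacencies between elements. A \emph{path} is a sequence of distinct elements in which consecutive ones are adjacent. Vectors $x\in\mathbb Q_{\ge0}^E$ and $y\in\mathbb Q_{\ge0}^V$ give each element $z$ a length $\ell(z)$, equal to $x_z$ or $y_z$. The length of a path is the total length of its elements, including the first and the last. We fix
\[\rho=1/25.\]
The \emph{ball} around an element $s$ consists of the elements joined to $s$ in $G$ by a path of length at most $\rho$.

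\paragraph{Treewidth.}
A \emph{tree decomposition} of a graph assigns a set of vertices, called a bag, to each node of a tree. Both ends of each edge must share a bag, and the bags containing any given vertex must form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} $\tw$ is the least possible width. We use the assumption $\tw(G-F)\le w$ only through the following fact.

\begin{lemma}[\cite{RS2}]\label{lem:sep}
If $\tw(G-F)\le w$ and $T\subseteq V$, then there is a set $X^*$ of at most $w+1$ vertices such that each component of $G-F-X^*$ contains at most $|T|/2$ vertices of $T$.
\end{lemma}

\begin{proof}
Assume $T\neq\emptyset$. Root a tree decomposition of $G-F$ of width at most $w$, and let $V_t$ be the union of the bags in the subtree of node $t$. Let $X^*$ be the bag of a deepest node $t$ with $|V_t\cap T|>|T|/2$. Each component of $G-F-X^*$ is either disjoint from $V_t$ or contained in $V_c$ for a child $c$ of $t$.
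\end{proof}

\section{Bounded Treewidth Interdiction}\label{sec:round}
In this section we turn suitable lengths into a solution. The property we need is the following.

\begin{definition}[Spreading]
The lengths $(x,y)$ \emph{spread} a set $T\subseteq V$ if every ball contains at most $\frac34|T|$ vertices of $T$. An \emph{oracle for $x$} takes a set $T\subseteq V$ and returns vertex lengths $y^T$ with $y^T(V)=w+1$ such that $(x,y^T)$ spread $T$.
\end{definition}

Note that a set remains spread when lengths are increased.

\begin{lemma}\label{lem:round}
Given edge lengths $x$ with $x(E)\le|E|$ and an oracle for $x$, we can find in polynomial time a set $F'$ of at most $O(\log n\log\log n)\,x(E)$ edges and a tree decomposition of $G-F'$ of width $O(w\log w)$.
\end{lemma}

For the rest of the section, fix such an $x$ and set
\[
L=\bigl\lceil100\ln\bigl(2+\ln(100|E|)\bigr)\bigr\rceil,\qquad
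\lambda=\bigl\lceil100\ln\bigl(200(w+1)\bigr)\bigr\rceil,\qquad
K=2(w+1)\lambda .
\]
Thus $L=O(\log\log n)$ and $K=O(w\log w)$.

\subsection{Cutting Edges and Vertices}
Let $H$ be a subgraph of $G$, let $x(H)$ be the total length of its edges, and let $y$ be vertex lengths with $y(V)\le2(w+1)$. Define $\varphi(0)=0$ and
\[\varphi(u)=L\,u\Bigl(1+\ln\frac{x(H)}u\Bigr)\qquad\text{for }0<u\le x(H).\]
This function is continuous and nondecreasing.

\begin{lemma}[Region growing]\label{lem:region}
Given a nonempty set $Q$ of elements of $H$, we can efficiently find sets $C\subseteq R\subseteq Q$ with $R\neq\emptyset$ such that
\begin{enumerate}
\item $C$ lies in a ball, and every element of $Q$ adjacent to an element of $C$ lies in $R$;
\item $R\setminus C$ contains at most $\varphi(x(R))$ edges and at most $\lambda\,y(R)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick any $s\in Q$. Let $d(z)$ be the length of a shortest path from $s$ to $z$ inside $Q$, or $\infty$ if there is none. For $r\in[0,\rho]$, put
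\[C_r=\{z\in Q: d(z)\le r\},\qquad R_r=\{z\in Q: d(z)-\ell(z)\le r\}.\]
Then $s\in R_r$. The first property holds for every $r$, because $d(z)\le d(z')+\ell(z)$ for adjacent $z,z'\in Q$. We show that the radii violating the second property have measure less than $\rho$.

Let $c(r)$ be the number of edges in $R_r\setminus C_r$, and let $a(r)=\int_0^r c(t)\,dt$. An element $z$ lies in $R_t\setminus C_t$ exactly when $d(z)-\ell(z)\le t<d(z)$. Hence $a(r)\le x(R_r)\le x(H)$. If $r$ violates the bound on edges, then $c(r)>\varphi(a(r))\ge 0$, and since $c(r)$ is an integer, $c(r)\ge\max\{1,\varphi(a(r))\}$. Substituting $u=a(r)$, we see that such radii have measure at most
\[
\int_0^\rho\frac{c(r)\,dr}{\max\{1,\varphi(a(r))\}}\;\le\;\int_0^{x(H)}\frac{du}{\max\{1,\varphi(u)\}}.
\]
This is at most $1/100$ if $x(H)\le1/100$. Otherwise it is at most
\[
\frac1{100}+\int_{1/100}^{x(H)}\frac{du}{\varphi(u)}
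=\frac1{100}+\frac{\ln\bigl(1+\ln(100\,x(H))\bigr)}{L}<\frac2{100}.
\]
The same argument applies to vertices, with $y$ in place of $x$ and $\lambda u$ in place of $\varphi(u)$. It shows that the radii violating the bound on vertices have measure at most
\[
\frac1{100}+\int_{1/100}^{2(w+1)}\frac{du}{\lambda u}
=\frac1{100}+\frac{\ln(200(w+1))}{\lambda}\le\frac2{100}.
\]
As $\rho=4/100$, some radius satisfies both bounds. The sets $C_r$ and $R_r$ change only at the values $d(z)$ and $d(z)-\ell(z)$, so it suffices to test those that lie in $[0,\rho]$.\footnote{The test may overestimate the logarithm in $\varphi$ by up to $1$. This at most doubles $\varphi$, and so at most doubles the bound in Lemma~\ref{lem:cost}.}
\end{proof}

Now start with $Q$ equal to the set of all elements of $H$. Apply Lemma~\ref{lem:region}, remove $R$ from $Q$, and repeat until $Q$ is empty. This partitions the elements of $H$ into \emph{regions} $R_1,\dots,R_q$ with \emph{cores} $C_i\subseteq R_i$. Let $X$ be the set of vertices, and $D$ the set of edges, of $H$ that lie in no core.

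\begin{lemma}\label{lem:part}
We have $|X|\le K$ and $|D|\le\sum_i\varphi(x(R_i))$. Every edge in $C_i$ has both endpoints in $C_i\cup X$.
\end{lemma}

\begin{proof}
The two bounds follow by summing over the regions, since $\lambda\,y(V)\le K$. When a core is removed from $Q$, all its remaining neighbors are removed with it. So elements of different cores are never adjacent, which gives the last claim.
\end{proof}

\subsection{Putting it together}
The following procedure takes a subgraph $H$ and a set $S\subseteq V(H)$. It deletes some edges of $H$ and returns a rooted tree decomposition of what is left.

\paragraph{The algorithm $\interdict(H,S)$.}
\begin{enumerate}
\item Base case. Let $U=V(H)\setminus S$. If $U=\emptyset$, return the single bag $S$.
\item Cut. Ask the oracle for $y^S$ and $y^U$. Using $y=y^S+y^U$, compute the regions, the cores and the sets $X$ and $D$ as above. Delete $D$.
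\item Recurse. For each $i$, let $H_i$ be the subgraph whose set of elements is $C_i\cup X$, and let $S_i=(S\cap C_i)\cup X$. Call $\interdict(H_i,S_i)$.
\item Combine. Return a root with bag $S\cup X$ whose children are the roots returned by these calls.
\end{enumerate}

Each $H_i$ is indeed a subgraph, by Lemma~\ref{lem:part}. We run $\interdict(G,\emptyset)$ and let $F'$ be the set of all deleted edges. The lengths in Step~2 spread both $S$ and $U$, and each core lies in a ball. Therefore
\begin{equation}\label{eq:shrink}
|S_i|\le\tfrac34|S|+K\qquad\text{and}\qquad|V(H_i)\setminus S_i|=|U\cap C_i|\le\tfrac34|U|.
\end{equation}
By the second inequality, Step~2 is reached on at most $h=1+\log_{4/3}n$ levels of the recursion. The sets $U$ on one level are disjoint, so it is reached at most $nh$ times, and the running time is polynomial.

\begin{lemma}\label{lem:width}
The output is a tree decomposition of $G-F'$ with bags of size at most $5K$.
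\end{lemma}

\begin{proof}
By \eqref{eq:shrink}, every call has $|S|\le4K$, so every bag has size at most $5K$. We show by induction that each call returns a tree decomposition of $H-F'$ whose root bag contains $S$. This is clear in the base case. Otherwise, each vertex and each undeleted edge of $H$ belongs to some $H_i$, and so is covered by a bag. A vertex of $X$ lies in the root bag and in the bags of all its children. A vertex of $C_i$ occurs in the subtree of the $i$-th child and of no other child. If it also lies in the root bag, then it belongs to $S\cap C_i$ and hence to the bag of that child. In both cases, the bags containing the vertex form a subtree.
\end{proof}

\begin{lemma}\label{lem:cost}
$|F'|\le L\,(h+\ln|E|)\,x(E)$.
\end{lemma}

\begin{proof}
In each execution of Step~2, charge every edge $e\in R_i$ with $x_e>0$ the amount
\[L\,x_e\Bigl(1+\ln\frac{x(H)}{x(R_i)}\Bigr).\]
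The charges within $R_i$ add up to $\varphi(x(R_i))$, so by Lemma~\ref{lem:part} the charges pay for $D$.

Fix an edge $e$ with $x_e>0$. The subgraphs $H_i$ are edge-disjoint, so the calls that charge $e$ form a chain, on graphs $G=H^1,H^2,\dots,H^t$ with $t\le h$. Let $R^j$ be the region of $H^j$ that contains $e$. Then $x(R^j)\ge x(H^{j+1})$ for $j<t$, and $x(R^t)\ge x_e$. So the logarithms telescope, and $e$ is charged at most $L\,x_e\bigl(h+\ln(x(E)/x_e)\bigr)$ in total. Finally, $\sum_{e:\,x_e>0}x_e\ln(x(E)/x_e)\le x(E)\ln|E|$ by concavity of the logarithm.
\end{proof}

This completes the proof of Lemma~\ref{lem:round}.

\section{Finding the Lengths}\label{sec:lengths}
One update rule will produce both the vertex lengths and the edge lengths.

\paragraph{The rule $\reweight(N,b)$.}
Let $N$ be a nonempty finite set and $b$ a positive integer. We maintain a vector $p$ on $N$, starting from $p_z=b/|N|$. In each of $\tau=1+\lfloor(b/\rho)\ln|N|\rfloor$ rounds, we are given a vector $g\in[0,1]^N$ with $\ip pg\le\rho$. We multiply each $p_z$ by $1+g_z$, and rescale so that $p(N)=b$ again.

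\begin{lemma}\label{lem:mw}
If all $\tau$ rounds take place, then the average $\bar g$ of the given vectors satisfies $\bar g(A)\le3\rho$ for every set $A\subseteq N$ with $|A|\le b$.
\end{lemma}

\begin{proof}
A round multiplies $p_z$ by $1+g_z\ge2^{g_z}$ and divides it by $1+\ip pg/b\le\exp(\rho/b)$. So at the end,
\[b\;\ge\;p_z\;\ge\;\frac b{|N|}\cdot2^{\tau\bar g_z}\cdot\exp(-\tau\rho/b).\]
Taking logarithms gives $\bar g_z\ln2\le(\ln|N|)/\tau+\rho/b\le2\rho/b$. Hence $\bar g_z\le3\rho/b$ for every $z$.
\end{proof}

\subsection{Vertex Lengths}
The first application either answers an oracle query or tells us which edges to lengthen.

\begin{lemma}\label{lem:oracle}
Given edge lengths $x$ and a set $T\subseteq V$, we can find in polynomial time one of the following:
\begin{enumerate}
\item[(a)] vertex lengths $y$ with $y(V)=w+1$ such that $(x,y)$ spread $T$;
\item[(b)] a vector $f\in[0,1]^E$ with $\ip xf\le\rho$ such that $f(F)>3\rho$ whenever $\tw(G-F)\le w$.
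\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the vector maintained by $\reweight(V,w+1)$. In each round, if $(x,y)$ spread $T$, we return $y$. Otherwise, shortest path computations find an element $s$ whose ball contains more than $\frac34|T|$ vertices of $T$. Choose a shortest path from $s$ to each of these vertices. For every element $z$, let $g_z$ be the number of chosen paths containing $z$, divided by $|T|$. There are at most $|T|$ paths, each of length at most $\rho$. So $g_z\in[0,1]$ and
\begin{equation}\label{eq:short}
\ip xg+\ip yg\le\rho .
\end{equation}
We may therefore give the restriction of $g$ to $V$ to $\reweight$. If all $\tau$ rounds take place, let $\bar g$ be the average of the vectors $g$, and return its restriction $f$ to $E$. Since $x$ does not change, \eqref{eq:short} gives $\ip xf\le\rho$.

Now suppose $\tw(G-F)\le w$. Take $X^*$ from Lemma~\ref{lem:sep}; it depends on $F$ and $T$, but not on the round. In any round, the chosen paths that avoid $F\cup X^*$ have a common start, so they all end in one component of $G-F-X^*$. There are thus at most $|T|/2$ of them, and more than $|T|/4$ paths meet $F\cup X^*$. Hence $g(F)+g(X^*)>1/4$ in every round, and the same holds for $\bar g$. Lemma~\ref{lem:mw} gives $\bar g(X^*)\le3\rho$, so
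\[f(F)>\tfrac14-3\rho=\tfrac{13}{100}>3\rho.\qedhere\]
\end{proof}

\subsection{Edge Lengths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An \emph{attempt} with edge lengths $x$ runs $\interdict(G,\emptyset)$, using Lemma~\ref{lem:oracle} to answer the oracle queries. If some query has outcome (b), the attempt stops and \emph{fails} with the vector $f$. Otherwise it succeeds, and its output has the guarantees of Lemma~\ref{lem:round}.

We first make an attempt with $x=0$. Then, for $b=1,2,\dots,|E|$ in turn, we run $\reweight(E,b)$. In each round we make an attempt with the current vector as $x$, and if it fails we give $f$ to $\reweight$. This is allowed because $\ip xf\le\rho$. We return the output of the first successful attempt.

Let $F$ be any edge set with $\tw(G-F)\le w$. Every failed attempt has $f(F)>3\rho$. So if $F=\emptyset$, the attempt with $x=0$ succeeds. If $F\neq\emptyset$, the $\tau$ attempts for $b=|F|$ cannot all fail, since by Lemma~\ref{lem:mw} the average of $f(F)$ over them would be at most $3\rho$. In either case, the first successful attempt has $x(E)\le|F|$. By Lemma~\ref{lem:round}, it deletes $O(\log n\log\log n)|F|$ edges and returns a tree decomposition of width $O(w\log w)$.

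There are $O(|E|^2\log n)$ attempts. Each makes $O(n\log n)$ queries, and each query takes $O(n\log n)$ rounds, as $w<n$. Every vector given to $\reweight$ has rational entries with a common denominator of size $n^{O(1)}$. Every length is a normalized product of polynomially many factors $1+g_z$ formed from such entries, and so has polynomially many bits. The total running time is therefore $n^{O(1)}$.
\end{proof}

\end{document}
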